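\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Effective Temperature of an Irradiated Glass:\\ A Closed Law from Microscopic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the steady-state effective temperature of an irradiated glass from its microscopic dynamics, without an aging equation, a cutoff time or an adjustable parameter. The glass is the East model in any dimension, and radiation melts small regions at a low rate $\lambda$. We prove that, to leading order, $T_\eff$ equals the bath temperature $T_b$ above a temperature $T_g\propto[\ln(1/\lambda)]^{-1/2}$, and equals $(T_g^2/T_b)[1+(1-T_b^2/T_g^2)^{1/2}]$ below it. The minimum is a square-root cusp, and the curve does not depend on the size, temperature or cooling time of the cascades. At $T_b=0$ the effective temperature is finite. Below $T_g$ the steady state is not a Gibbs state, because the sites just downstream of an excitation remain at the bath temperature.
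\end{abstract}

\maketitle

Describing a frozen or driven solid by a second temperature goes back to the fictive temperature of Tool \cite{Tool}. Martin \cite{Martin} introduced such a parameter for irradiated alloys, and Cugliandolo et al.\ \cite{CKP} showed that in mean-field glasses the slow degrees of freedom have a temperature of their own. Bou\'e et al.\ \cite{Boue} extracted an effective temperature from the concentrations of local structures in sheared glasses, and found that it is not monotonic in the bath temperature. Regev, Ding and Lookman \cite{RDL} observed the same behavior under irradiation and proposed a theory for it. In their theory each collision cascade melts a small region, which cools by Fourier's law and ages according to a postulated rate equation. The equation is integrated numerically up to a cutoff, and the cutoff, the cooling time and the initial temperature are chosen by hand. A microscopic account of aging is available for the East model \cite{JE} and its higher-dimensional versions, which are standard models of fragile liquids \cite{GC}. Sollich and Evans \cite{SE} found how the chain coarsens after a quench, and Faggionato et al.\ \cite{FMRT} proved this for any fixed number of coarsening stages. Keys et al.\ \cite{KCG} related the frozen length to the preparation time. Chleboun et al.\ \cite{CFM1,CFM2} computed the relaxation times on all scales up to the equilibrium length, in every dimension. For driven states less is known. Fielding \cite{Fielding} studied a driven East chain and found that it resembles an aging chain whose age is the inverse driving rate. We know of no derivation of the curve $T_\eff(T_b)$ from the dynamics of an interacting fragile glass.

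In this work we subject the $d$-dimensional East model to the melting and cooling of Ref.~\cite{RDL}, and determine this curve in the limit of low flux, with error bounds. The result is a closed formula that gives the position, depth and shape of the minimum. It differs from the prediction of the rate equations of Ref.~\cite{RDL}, which in this model overestimate $T_\eff$ below the minimum by an unbounded factor. It goes beyond the picture of interrupted aging \cite{Fielding} in being proved, in holding in every dimension, and in covering the passage from glass to liquid. The time-scales that enter are those of Refs.~\cite{CFM1,CFM2}. Our contribution is to show how they fix the driven steady state, which has no detailed balance.

{\bf The structure and slow dynamics of a facilitated liquid:} Each site $x\in\mathbb{Z}^d$ belongs to one of two species, solid-like ($n_x=0$, ``empty'') or liquid-like ($n_x=1$, ``excited''). An excitation costs unit energy. In equilibrium the sites are independent, and the concentration of excitations is
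\begin{equation}
q(T)=\frac{1}{1+e^{1/T}},\qquad q(0)=0 . \label{q}
\end{equation}
Note that $q\le1/2$ and $0\le q'(T)\le1$. Every site carries a Poisson clock of rate one. A ring at $x$ is \emph{legal} if $n_{x-e_i}=1$ for at least one of the coordinate vectors $e_i$. At a legal ring a fresh uniform variable $U\in[0,1]$ is drawn, and $n_x$ is set to $1$ if $U<q(T)$ and to $0$ otherwise. The relaxation time (the inverse spectral gap) is super-Arrhenius. By Theorem 1 of Ref.~\cite{CFM2},
\begin{equation}
\ln\tau_\alpha(T)=\frac{1+o(1)}{2d\ln2\;T^2}\qquad(T\to0). \label{tau}
\end{equation}

{\bf Irradiation:} Fix a cascade size $R\ge1$, a melt temperature $T_0>0$ and a cooling time $\tau_{th}>0$, and let $0\le T_b\le T_0$. Cascades arrive at each site $x$ as a Poisson process of rate $\lambda$. A cascade \emph{melts} the cube of side $R$ with lower corner $x$: its spins are redrawn independently with concentration $q_0=q(T_0)$, regardless of the constraint. Legal rings at a site use its kinetic temperature
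\begin{equation}
T_K=T_b+(T_0-T_b)\,e^{-a/\tau_{th}}, \label{TK}
\end{equation}
where $a$ is the time since the site was last melted. Cascades may overlap, and nothing is assumed about aging.

A \emph{steady state} is a law of the process that is invariant under translations in time and space. One exists by time averaging, since $(n_x,T_K(x))_x$ is a Feller process on a compact space. Our results hold for every steady state. Throughout, $\lambda$ is small enough, $0<\epsilon<1$ is fixed, and $c,C$ are positive constants that depend only on $d,R,T_0,\tau_{th}$ and $\epsilon$. We write $\beta=1/T_b$ and $q=q(T_b)$, and $\pi$ is the Gibbs measure at $T_b$.

The rules are oriented. For a cube $Q$ with upper corner $v$, call the sites $y\le v$ (coordinatewise) outside $Q$ its \emph{upstream}. The upstream contains all outside sites that can facilitate a site of $Q$. Once the times and positions of the cascades are given, its history is not influenced by anything in $Q$.

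{\bf Effective temperature:} As in Refs.~\cite{Boue,RDL}, we invert the equilibrium equation of state. With $\rho=\langle n_0\rangle_{ss}$, we define $T_\eff=1/\beta_\eff$ by $\rho=q(T_\eff)$.

Let $T_{\rm last}$ be the kinetic temperature of the origin at its latest update, whether a legal ring or a melt. Which rings are legal is decided upstream, independently of the values drawn at the origin (an observation familiar from Ref.~\cite{AD}). Therefore
\begin{equation}
\rho=\langle q(T_{\rm last})\rangle_{ss} \label{exact}
\end{equation}
exactly. In particular $q\le\rho\le q_0$, and $T_b\le T_\eff\le T_0$. Define
\begin{equation}
\beta_g=1/T_g=\sqrt{2d\ln2\,\ln(1/\lambda)} . \label{Tg}
\end{equation}
By Eq.~(\ref{tau}), this is where $\tau_\alpha$ reaches $1/\lambda$, to leading order. Define also
\begin{equation}
\beta_*=\begin{cases}\beta,&\beta\le\beta_g,\\[2pt]
\beta-\sqrt{\beta^2-\beta_g^2},&\beta\ge\beta_g,\end{cases} \label{law}
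\end{equation}
with $\beta_*=0$ at $T_b=0$.

\smallskip
\noindent{\bf Theorem 1.} {\it For every $T_b\in[0,T_0]$ and every steady state:

(a) $|\beta_\eff-\beta_*|\le C\beta_g^{3/4}$;

(b) $|\beta_\eff-\beta_*|\le C\ln\beta_g$ if $\beta\ge(1+\epsilon)\beta_g$;

(c) $|\beta_\eff-\beta|\le\lambda^{\epsilon^2/4}$ if $\beta\le(1-\epsilon)\beta_g$;

(d) $c\le T_\eff\le T_0$ if $T_b=0$.}
\smallskip

Thus, as $\lambda\to0$ at fixed $z=T_b/T_g>0$,
\begin{equation}
\frac{T_\eff}{T_g}\to\begin{cases}z,&z\ge1,\\[2pt]
\big(1+\sqrt{1-z^2}\,\big)/z,&z\le1.\end{cases} \label{master}
\end{equation}
On cooling, the effective temperature follows the bath down to $T_g$ and then turns upward with infinite slope. By (a), its minimum value and the bath temperature at which it is reached are both $T_g[1+O(\beta_g^{-1/4})]$. By (d), the rise ends at a finite value that stays of order one however weak the flux. The second result says when the whole state, and not only $\rho$, is Gibbsian.

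\smallskip
\noindent{\bf Theorem 2.} {\it The following laws are within $\lambda^{\epsilon^2/4}$ of $\pi$ in total variation.

(a) For $\beta\le(1-\epsilon)\beta_g$: the law of any cube of side at most $e^{\beta_g}$.

(b) For $\beta\le\beta_g/\epsilon$, conditionally on $n_x=1$: the law of the site $x+e_1$, and the law of the cube of side $2^K$ with lower corner $x+2^K(K+1)(1,\dots,1)$, for any $K\ge1$ with $2^{dK}\le e^{(1-\epsilon)\beta_*}$.}
\smallskip

The error is much smaller than $q$. At fixed $z<1$, adjacent excited pairs therefore have concentration $\rho q[1+o(1)]$. A Gibbs state at $T_\eff$ would give $\rho^2$, which is larger by the divergent factor $\rho/q$. Correlation holes of this kind were seen in aged and cooled East chains \cite{KCG}, and two coexisting temperatures are expected from mean-field theory \cite{CKP}.

It is convenient to use binary logarithms. Put
\begin{gather*}
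\theta=\log_2(1/q)\ge1,\qquad \Lambda=\log_2(1/\lambda),\\
\theta_g=\sqrt{2d\Lambda}=\beta_g/\ln2,\qquad m=\log_2(1/\rho),
\end{gather*}
and
\begin{equation}
\Phi(k)=\int_0^k\max(\theta-dy,0)\,\mathrm{d}y . \label{Phi}
\end{equation}
Then $\Phi(k)=k\theta-dk^2/2$ for $dk\le\theta$. The physical reason for Eq.~(\ref{law}) is as follows. An excitation needs a time of about $2^{\Phi(k)}$ to relax a region of side $2^k$ \cite{CFM2}. The region over which this can be done before the next cascade has $\Phi(k)\approx\Lambda$, and it retains about one excitation. So set
\begin{equation}
\sigma=\sqrt{\max(\theta^2-\theta_g^2,0)},\qquad m_*=dk_*=\theta-\sigma . \label{mstar}
\end{equation}
Then $m_*\le\theta_g$ and $\Phi(k_*)\le\Lambda$, with equality if $\sigma>0$. Since $0\le\theta\ln2-\beta\le e^{-\beta}$ and $\rho\le1/2$, we have $\beta_*=m_*\ln2+O(1)$ and $\beta_\eff=m\ln2+O(1)$. Our task is to prove that $m$ is close to $m_*$.

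{\bf Time-scales between cascades:} Let $t_c=\tau_{th}\ln(1/\lambda)$. A cube $Q$ is \emph{quiet} during $[s,s+t]$ if none of its sites is melted during $[s-t_c,s+t]$. This fails with probability at most $\lambda R^d|Q|(t+t_c)$. In a quiet cube, a ring gives a different outcome than it would at $T_b$ only if $q\le U<q(T_K)$. By Eq.~(\ref{TK}), the expected number of such rings is at most $T_0\tau_{th}\lambda|Q|$.

Hence, except with probability $C\lambda|Q|$, a quiet cube follows the \emph{bath dynamics}: the East dynamics at $T_b$ with the upstream history as a time-dependent boundary condition. Given that history, the bath dynamics is a Markov chain that is reversible for $\pi$ at every instant. Its Dirichlet form is at least
\begin{equation}
\D_Q(\phi)=\sum_{x\in Q}\pi(f_x\Var_x\phi).
\end{equation}
Here $f_x$ indicates that $x$ is facilitated from inside $Q$, and $\Var_X$ and $\pi_X$ denote the variance and the mean over the spins in $X$, with the others fixed.

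We need three estimates, all uniform in the upstream history. The first two are variants of bounds in Ref.~\cite{CFM2}, and we prove them in the form required. The reversal argument in the first comes from Refs.~\cite{SE,CDG}, and the block bisection in the second from Ref.~\cite{CMRT}. Let $Q_k(x)$ be the cube of side $2^k$ with upper corner $x$.

\smallskip
\noindent{\bf Lemma 1.} {\it Let $k\ge0$ be an integer with $dk\le\theta$. Start the bath dynamics with $Q_k(x)$ empty. The probability that $x$ is excited before time $t$ is at most $4tq\,2^{-\Phi(k)+4dk}$.}

\noindent{\it Proof.} A $k$-cluster is a sequence of distinct excited sites $z_0,\dots,z_k$ with $\|z_j-z_0\|_\infty<2^j$ for all $j$. Consider paths of configurations in which each step is either a legal flip in $Q_k(x)$ or an arbitrary change outside it. The reverse of such a path is again such a path. We claim that every path from an empty $Q_k(x)$ to an excited $x$ visits a configuration with a $k$-cluster in $Q_k(x)$.

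This is clear for $k=0$. For $k\ge1$, by induction the path visits a configuration $\eta$ with a $(k-1)$-cluster in $Q_{k-1}(x)$. If $\eta$ has any other excitation in $Q_k(x)$, appending it gives a $k$-cluster. Otherwise let $y$ be a site of the cluster that is minimal in the coordinatewise order. The cubes $Q_{k-1}(y-e_i)$ lie in $Q_k(x)$ and are empty in $\eta$. Follow the path backward from $\eta$ to just after the last flip of $y$. Along this stretch $y$ is excited, and at its end some $y-e_i$ is excited. By induction, the stretch visits a $(k-1)$-cluster in $Q_{k-1}(y-e_i)$. Appending $y$ proves the claim.

There are at most $2^{dk}\prod_{j=1}^k2^{d(j+1)}=2^{dk^2/2+5dk/2}$ possible clusters, each of $\pi$-probability $q^{k+1}$. If the cube starts from $\pi$, its law is $\pi$ at all times. The expected number of rings before time $t$ after which a cluster is present is then at most $t\,2^{dk}q\,2^{-\Phi(k)+5dk/2}$. To start from the empty cube instead, divide by its probability $(1-q)^{2^{dk}}\ge1/4$. $\square$
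\smallskip

Let $\chi_X$ indicate that the set $X$ contains an excitation. For disjoint $X,Z\subset Q$, put $\E(X,Z)=\pi(\chi_X\Var_Z\phi)$. This is increasing and subadditive in $X$. It is also increasing and subadditive in $Z$, by the tensorization of variance. We say that $X$ \emph{controls} $Z$ at cost $\gamma$ if $\E(X,Z)\le\gamma\D_Q(\phi)$ for all $\phi$. For example, $\{x\}$ controls $\{x+e_i\}$ at cost $1$.

\smallskip
\noindent{\bf Lemma 2.} {\it Let $q>0$ and $K\ge1$. Let $X$ and $Z=X+2^Kv$ be cubes of side $2^K$ in $Q$, where $v\in\mathbb{Z}^d$ and $K+1\le v_i\le b$ for all $i$. Then $X$ controls $Z$ at a cost $\gamma$ with}
\begin{equation}
\log_2\gamma\le\Phi(K)+CK+C\theta\log_2b . \label{cost}
\end{equation}

\noindent{\it Proof.} We first show that, for disjoint $X,Y,Z$,
\begin{equation}
\E(X,Z)\le\frac{6}{\pi(\chi_Y)}\,[\E(X,Y)+\E(Y,Z)] . \label{three}
\end{equation}
Fix the spins outside $Y\cup Z$. Write $\phi=\bar\phi+\psi$ with $\bar\phi=\pi_Y\phi$, and put $J_1=\pi_Z\Var_Y\phi$ and $J_2=\pi_Y(\chi_Y\Var_Z\phi)$. Then $\pi_Y\Var_Z\psi\le\pi_{Y\cup Z}(\psi^2)=J_1$, and so
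\[
\pi(\chi_Y)\Var_Z\bar\phi=\pi_Y(\chi_Y\Var_Z\bar\phi)\le2J_1+2J_2 .
\]
It follows that
\[
\pi_Y\Var_Z\phi\le2\Var_Z\bar\phi+2J_1\le6(J_1+J_2)/\pi(\chi_Y).
\]
Multiplying by $\chi_X$ and averaging gives Eq.~(\ref{three}).

For $0\le j\le K$, let $\gamma_j$ be the worst cost among pairs of cubes in $Q$ of side $2^j$ and displacement $2^jv$, where $j+1\le v_i\le b+K-j$. For $j=0$, the two sites are joined by a directed path of length at most $d(b+K)\le2db$. Bisecting it repeatedly with Eq.~(\ref{three}) gives $\gamma_0\le(12/q)^{\lceil\log_2(2db)\rceil}$.

For $j\ge1$, split each cube into $2^d$ subcubes. A pair $X',Z'$ of subcubes has displacement $2^{j-1}w$ with $|w_i-2v_i|\le1$. Insert between them $Y=X'+2^{j-1}\lfloor w/2\rfloor$. The pairs $X',Y$ and $Y,Z'$ are both admissible at level $j-1$, and $\pi(\chi_Y)\ge\frac12\min(1,q2^{d(j-1)})$. By subadditivity and Eq.~(\ref{three}),
\[
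\gamma_j\le24\cdot4^d\,2^{\max(\theta-d(j-1),0)}\,\gamma_{j-1}.
\]
Finally, $\sum_{j=0}^{K-1}\max(\theta-dj,0)\le\Phi(K)+\theta$. $\square$
\smallskip

The third estimate turns control into thermalization, by the standard entropy-production method \cite{GPV}.

\smallskip
\noindent{\bf Lemma 3.} {\it Let $q>0$, and let $X$ control $Z$ at cost $\gamma$. Run the bath dynamics in $Q$ from any state, and observe it at a time $s$ uniform in $[0,t]$. Put $\delta=(\gamma\theta|Q|/t)^{1/2}$. For every event $A$ that depends only on $Z$,
\begin{equation}
|P(\chi_X=1,A)-\pi(A)P(\chi_X=1)|\le\delta . \label{therm}
\end{equation}
If $Z=\{0\}$ is the upper corner of $Q$, then also}
\begin{equation}
P(\chi_X(s)=1,\ \text{no legal ring at $0$ in }[0,s])\le2\delta . \label{ring}
\end{equation}

\noindent{\it Proof.} Let $\phi_s^2$, with $\phi_s\ge0$, be the density with respect to $\pi$ at time $s$. The relative entropy is initially at most $\theta|Q|$. It decreases at a rate of at least $4\D_Q(\phi_s)$, because $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$. The time average of $\D_Q(\phi_s)$ is thus at most $\theta|Q|/4t$.

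At fixed $s$, put $\bar\phi_s=\pi_Z\phi_s$. The left side of Eq.~(\ref{therm}) equals
\[
\big|\pi\big(\chi_X[1_A-\pi(A)](\phi_s^2-\bar\phi_s^2)\big)\big| .
\]
By the Cauchy--Schwarz inequality this is at most $2\E(X,Z)^{1/2}\le2[\gamma\D_Q(\phi_s)]^{1/2}$. Averaging over $s$ gives Eq.~(\ref{therm}).

The event in Eq.~(\ref{ring}) does not depend on $n_0$, so we may start from $n_0=1$. After a legal ring, $n_0=1$ with probability $q$, independently of $\chi_X$. For $A=\{n_0=1\}$, the left side of Eq.~(\ref{therm}) is therefore $1-q\ge1/2$ times the probability in Eq.~(\ref{ring}). $\square$
\smallskip

By stationarity and the estimates on quiet cubes, Eq.~(\ref{therm}) also holds in the irradiated steady state, for every $t>0$, with $\delta$ replaced by
\begin{equation}
\delta_{ss}=(\gamma\theta|Q|/t)^{1/2}+C\lambda|Q|(t+t_c). \label{dss}
\end{equation}

{\bf Derivation of the steady-state effective temperature:} We treat in turn the liquid, the survival of excitations in the glass, and their removal.

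{\it The liquid, and Theorem 2.} Suppose that $\log_2\gamma\le(1-\epsilon^2)\Lambda+o(\Lambda)$ and $\log_2(\theta|Q|)=o(\Lambda)$. The choice $t=\lambda^{-1+\epsilon^2/3}$ then gives $\delta_{ss}\le\lambda^{\epsilon^2/3-o(1)}$. If $\beta\le\beta_g/\epsilon$, then $\rho\ge q=\lambda^{o(1)}$, so dividing by $\rho$ or $q$ does not change this exponent.

Let $\beta\le(1-\epsilon)\beta_g$. Take cubes $X,Z$ as in Lemma 2, with $K=\lceil\theta_g\rceil$ and $v_i=b=K+1$, and let $Q$ be the smallest cube containing them. Since $\Phi(K)\le\theta^2/2d\le(1-\epsilon)^2\Lambda+o(\Lambda)$, the suppositions hold. Moreover $\pi(\chi_Z=0)\le\exp(-q2^{dK})\le\lambda$. Translation invariance gives $P(\chi_X=1)=P(\chi_Z=1)$, and hence
\[
P(\chi_X=0,\chi_Z=1)=P(\chi_X=1,\chi_Z=0)\le\delta_{ss}+\lambda .
\]
Now let $A$ be the event that a given site of $Z$ is excited. Splitting it according to the value of $\chi_X$, we get
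\[
q\le\rho\le qP(\chi_X=1)+2\delta_{ss}+\lambda .
\]
So $\beta-\beta_\eff\le2(\rho-q)/q$ and $P(\chi_X=0)$ are both at most $\lambda^{\epsilon^2/3-o(1)}$. The first bound is Theorem 1(c). The second, inserted in Eq.~(\ref{therm}), gives Theorem 2(a).

For Theorem 2(b) we take $\{x\}$ as the controlling set. For the neighbor the cost is $1$. For the cube, apply Lemma 2 with $b=K+1$, using the cube of side $2^K$ with lower corner $x$, which contains $\{x\}$. We have $K\le(1-\epsilon)k_*+O(1)$ and
\[
\Phi(k_*)-\Phi((1-\epsilon)k_*)=\epsilon k_*\sigma+\tfrac12d\epsilon^2k_*^2\ge\epsilon^2\Phi(k_*).
\]
Hence $\Phi(K)\le(1-\epsilon^2)\Lambda+o(\Lambda)$, and the suppositions hold again. Dividing Eq.~(\ref{therm}) by $\rho$ completes the proof of Theorem 2.

{\it Survival of excitations.} We show that
\begin{equation}
\rho\ge c\,2^{-dk} \label{lower}
\end{equation}
for every integer $0\le k\le C\theta_g$ such that
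\begin{equation}
dk\le\theta,\qquad q\,2^{-\Phi(k)+4dk}\le\lambda . \label{kcond}
\end{equation}
Put $V=2^{dk}=\lambda^{-o(1)}$. We may assume $\rho\le1/(8dV)$. Let $W=\kappa/(\lambda V)$, with $\kappa$ a small constant. Let $F$ be the event that all $d$ cubes $Q_k(-e_i)$ are empty at time $0$ and quiet during $[0,W]$, and that no site $-e_i$ is excited during $[0,W]$. By a union bound and Lemma 1,
\[
1-P(F)\le\tfrac18+C\lambda V(W+t_c)+4d\lambda W\le\tfrac12 .
\]
On $F$ the origin has no legal ring in $[0,W]$. Cascades with lower corner $0$ do not touch the upstream of the origin, so those in $[0,W]$ are independent of $F$. At least one occurs with probability at least $\lambda W/2$. If it does and $F$ holds, then $T_{\rm last}=T_0$ at time $W$. Equation~(\ref{exact}) gives $\rho\ge q_0\kappa/4V$, which is Eq.~(\ref{lower}).

At $T_b=0$ we can take $k=0$, and this proves Theorem 1(d). Let now $T_b>0$. We always have $m\le\theta=m_*+\sigma$. If $\sigma\ge3d\sqrt{\theta_g}$, take $k=\lceil k_*+6\theta/\sigma\rceil$. Since $\theta\le\theta_g+\sigma$, the difference $u=k-k_*$ is at most $7+6\theta_g/\sigma\le\sigma/d$. Thus $dk\le\theta$, and
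\[
\Phi(k)-\Lambda=\sigma u-du^2/2\ge\sigma u/2\ge3\theta ,
\]
so Eq.~(\ref{kcond}) holds. We conclude that
\begin{equation}
m\le m_*+C\min(\sigma,\,1+\theta_g/\sigma). \label{mup}
\end{equation}
The error is $O(\sqrt{\theta_g})$ in all cases, and $O(1)$ when $\beta\ge(1+\epsilon)\beta_g$.

{\it Removal of excitations.} This is the main step. Theorem 2 alone does not limit $\rho$: for $d\ge2$, many excitations can be arranged so that none is downstream of another. We must show that the cascades themselves keep the glass relaxing. The argument uses two lengths. If a large upstream region is occupied, it relaxes the origin. If it is empty, it shields a newly created excitation for long enough that this excitation relaxes the origin instead.

Let $\theta_g/2\le\theta<\infty$. Suppose that integers $1\le K\le k\le\theta/d$ satisfy, for a large enough constant $C_1$,
\begin{align}
\Phi(k)-\Phi(K)&\ge C_1\theta\log_2(K+1), \label{c1}\\
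\Lambda-\Phi(K)&\ge C_1\theta\,[\log_2(K+1)+k-K]. \label{c2}
\end{align}
We prove that, with $V=2^{dK}\le1/q$,
\begin{equation}
\rho\le CK/V . \label{upper}
\end{equation}

Put $b=K+1+2^{k-K}$. Let $X$ be the union of the cubes $Q_K(-2^Kv)$ over all $v$ with $K+1\le v_i\le b$, and let $X_1$ be the one with all $v_i=K+1$. Then $X$ is a cube of side $2^K+2^k$ with the same upper corner as $X_1$. It contains $Q_k(x-e_i)$ for every $x\in X_1$ and every $i$. Let $Q$ be the cube of side $2^K(b+1)$ with upper corner $0$, so that $\log_2|Q|\le C\theta$. By Lemma 2 with $Z=Q_K(0)$ and subadditivity, $X_1$ and $X$ control $\{0\}$ at costs $\gamma_1\le\gamma_2$ given by
\begin{align*}
\log_2\gamma_1&=\Phi(K)+C\theta\log_2(K+1),\\
\log_2\gamma_2&=\Phi(K)+C\theta\,[\log_2(K+1)+k-K].
\end{align*}
Set $t_1=\gamma_1\theta|Q|/q$ and $t_2=\gamma_2\theta|Q|/q^2$. Then $t_c\le t_1\le t_2$. For $C_1$ large, Eqs.~(\ref{c1}) and (\ref{c2}) give
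\begin{equation}
t_1\,2^{-\Phi(k)+4dk}\le1,\qquad\lambda|Q|t_2\le q . \label{sep}
\end{equation}
Note that $q\to0$ as $\lambda\to0$, since $\theta\ge\theta_g/2$.

Let $N_t$ be the event that the origin has no legal ring in $[-t,0]$, and let $p(t)=P(N_t)$ be the persistence function of the steady state. Let $G$ be the event that $X$ is empty at time $0$ and that no site of $Q$ is melted in $[-t_c,0]$. By stationarity, $P(N_{t_2},\chi_X(0)=1)$ is at most the steady-state probability of the event in Eq.~(\ref{ring}), for every $s\le t_2$. Averaging over $s$ bounds it by $2q+C\lambda|Q|t_2\le Cq$. Therefore
\begin{equation}
P(N_t\cap G)\ge p(t)-Cq\qquad(t\ge t_2). \label{empty}
\end{equation}

Now condition on any past in $G$. Consider the event that exactly one cascade touches $Q$ during $(0,3t_1]$, that it arrives before $t_1$, and that its lower corner $x$ lies in $X_1$. Since $\lambda|Q|t_1\le q$, this event has probability at least $\lambda Vt_1/2$. Condition on it as well, and on the times and positions of all cascades.

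The melt leaves $x$ excited with probability $q_0$. It does not touch the cubes $Q_k(x-e_i)$, which are empty at time $0$ and quiet during $[0,3t_1]$. By Lemma 1 and Eq.~(\ref{sep}), no site $x-e_i$ is excited before $3t_1$, except with probability $Cq$. So, with probability at least $q_0-Cq$, the site $x$ stays excited throughout $[2t_1,3t_1]$.

The cube $Q$ is quiet during that interval, because $t_1\ge t_c$. We apply Eq.~(\ref{ring}) to $X_1$, starting at time $2t_1$. The probability that $x$ stays excited while the origin has no legal ring is at most $2\sqrt q+Cq$. The origin therefore has a legal ring with conditional probability at least $q_0/2$.

Combining this with Eq.~(\ref{empty}), we obtain for $t\ge t_2$
\begin{equation}
p(t)-p(t+3t_1)\ge\tfrac14q_0\lambda Vt_1\,[p(t)-Cq]. \label{decay}
\end{equation}
Iterating shows that $p(W)\le C/V$ for
\[
W=t_2+3t_1+\frac{12\ln V}{q_0\lambda V}\le\frac{CK}{\lambda V}.
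\]
Suppose that the origin has a legal ring in $[-W,0]$ and is not melted in $[-W-t_c,0]$. Then $T_{\rm last}\le T_b+T_0\lambda$. By Eq.~(\ref{exact}),
\[
\rho\le q+T_0\lambda+p(W)+\lambda R^d(W+t_c)\le CK/V ,
\]
which is Eq.~(\ref{upper}).

It remains to choose the scales. Take $K=\lfloor k_*\rfloor-u$ and $k=K+r$, with positive integers $r\le u/2$. If $K<1$, then $m\ge0\ge m_*-Cu$ trivially. Otherwise $\log_2(K+1)\le2\ell$, where $\ell=\log_2\theta_g$. Since $\Phi'(y)\ge\sigma+k_*-y$ for $y\le k_*$, conditions (\ref{c1}) and (\ref{c2}) follow from
\begin{align*}
r(\sigma+u/2)&\ge2C_1\theta\ell,\\
u(\sigma+u/2)&\ge C_1\theta(2\ell+r).
\end{align*}
If $\beta\ge(1+\epsilon)\beta_g$, then $\sigma\ge c\theta$, and these hold for $r=\lceil M\ell\rceil$ and $u=\lceil M^2\ell\rceil$ with $M$ a large constant. If $\beta_g/2\le\beta\le2\beta_g$, they hold for $r=\lceil\theta_g^{1/3}\rceil$ and $u=\lceil\theta_g^{3/4}\rceil$. In both cases Eq.~(\ref{upper}) gives
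\begin{equation}
m\ge m_*-Cu . \label{mlow}
\end{equation}
Equations (\ref{mup}) and (\ref{mlow}) prove Theorem 1(b), and Theorem 1(a) for $\beta\ge\beta_g/2$. The case $T_b=0$ is covered by part (d), and $\beta<\beta_g/2$ by part (c) with $\epsilon=1/2$. This completes the proof of Theorem 1. $\square$

{\bf Discussion:} We have derived the non-monotonic effective temperature of an irradiated glass from the rules of a many-body model. The result confirms the proposal of Ref.~\cite{RDL} that $T_\eff$ is tied to the glass transition, but it corrects the quantitative theory.

To see this, solve the aging equation of that work, $\dot T_f=-(T_f-T_K)/\tau_\alpha(T_K)$, from $T_f=T_0$ up to a cutoff of order $1/\lambda$. Take $(1+\epsilon)\beta_g\le\beta\le\beta_g/\epsilon$. Since $T_K\ge0$, the solution obeys $T_f\ge T_0e^{-I}$, where $I=\int\mathrm{d}t/\tau_\alpha(T_K)$. After a time $O(\ln\beta_g)$ we have $T_K\le T_b+T_g^2$, so by Eq.~(\ref{tau}) the rest of the integral is $o(1)$. Before that time, $T_K\le2\max(T_b,T_0e^{-t/\tau_{th}})$. The bound $\tau_\alpha(T)\ge1/[d\,q(T)]$, which follows from the test function $n_0$, then keeps the contribution bounded. The aging equation thus predicts an effective temperature that stays of order one as $\lambda\to0$. The true value is of order $T_g$ and tends to zero.

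The reason is that $\tau_\alpha(T_b)$ is the relaxation time of the equilibrium structure, whereas a glass with more excitations relaxes much faster. Below $T_g$, Eq.~(\ref{law}) can be written as $\lambda\tau(\beta,\beta_*)=1$, with
\[
\ln\tau(\beta,\beta')=\frac{\beta\beta'-\beta'^2/2}{d\ln2}.
\]
The relevant time depends on both temperatures, as Tool assumed for annealing \cite{Tool}. Equation~(\ref{decay}) also shows that this time-scale matching keeps the glass fluid: in the range of $\beta$ just considered, most sites are updated by legal rings within a time $\lambda^{-1}e^{-\beta_*+O(\ln\beta_g)}$, far below $\tau_\alpha$. This is a lattice counterpart of radiation-induced flow \cite{Mayr}.

Our theorems concern the East model, with cascades of fixed size and cooling time, as the flux tends to zero. The error bounds shrink slowly with the flux, and we make no claim about the molecular dynamics data of Ref.~\cite{RDL}, where the cooling time and the cutoff are comparable. Since Eq.~(\ref{master}) contains no property of the cascades, it may also apply to slow plastic flow, with $\lambda$ the rate of plastic events. Such events are correlated with each other and with the structure, and that case remains open.

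\end{document}
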